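\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\trunc}[1]{\mathrm{C}(#1)^{(\Lambda)}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
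\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Real}{Re}

\title[Spectral truncations do not determine the manifold]{Spectral truncations of locally symmetric spaces do not determine the manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the operator systems obtained by spectral truncation of the Dirac operator on all closed hyperbolic surfaces, and on closed irreducible locally symmetric spaces of non-compact type outside an explicit list of geometries. They are as large as the holonomy and the real structure allow, and their state spaces do not converge in the Gromov--Hausdorff sense. We then show that no other choice of distance can repair this: in every dimension $d\geq 4$ there are closed spin manifolds with different fundamental groups whose truncations are unitarily equivalent at every cutoff. The proofs rest on an independence theorem for products of automorphic forms. The same method shows that the non-constant Laplace eigenfunctions on these locally symmetric spaces are algebraically independent. For surfaces we also find the C*-envelope, the propagation number and the dual of the truncations.
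\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Noncommutative geometry describes a space through the spectral theory of an operator, and a measurement or a computation has access to a finite part of the spectrum only. Connes and van Suijlekom \cite{CvS21} introduced spectral truncations to model this situation. The basic question of their programme is whether the space is recovered as the cutoff is removed.

Let $M$ be a closed connected Riemannian spin manifold with Dirac operator $D$, acting on the Hilbert space $\Hs$ of spinors. Put $P_\Lambda:=\chi_{[-\Lambda,\Lambda]}(D)$. The \emph{spectral truncation} at $\Lambda\geq0$ is the triple
\[
\big(\trunc{M},\,P_\Lambda\Hs,\,D_\Lambda\big),\qquad
\trunc{M}:=P_\Lambda \mathrm{C}^\infty(M)P_\Lambda,\quad D_\Lambda:=P_\Lambda DP_\Lambda .
\]
The state space of the operator system $\trunc{M}$ carries the Connes distance
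\begin{equation}\label{eq:dist}
d_\Lambda(\varphi,\psi):=\sup\big\{|\varphi(T)-\psi(T)| : T\in\trunc{M},\ \|[D_\Lambda,T]\|\leq1\big\}.
\end{equation}
Without truncation, this formula gives the Monge--Kantorovich distance on the space $\mathcal S(\mathrm C(M))$ of probability measures \cite{Con89}. One says that the spectral truncations \emph{converge} if $(\mathcal S(\trunc{M}),d_\Lambda)$ tends to $\mathcal S(\mathrm C(M))$ in Gromov--Hausdorff distance.

Convergence was proved by van Suijlekom for the circle \cite{vS21} and by Leimbach and van Suijlekom for tori \cite{LvS24}. It has been extended to noncommutative tori \cite{BGS26} and, with seminorms defined by the group action, to Peter--Weyl truncations of compact groups \cite{GvS25}. In the opposite direction, F\"urst, Hekkelman and Leimbach \cite{FHL26} recently showed that for a \emph{generic} metric the monomials in the eigenfunctions of the \emph{scalar Laplacian} are linearly independent. They deduce that the truncations of $\sqrt\Delta$ then consist of all symmetric matrices, retain only the eigenvalues, and do not converge. This is the closest earlier work. Its perturbation argument does not apply to any given metric. The authors leave the Dirac operator for later, and they point out that no non-isometric isospectral pair has been shown to lie in their residual set.

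Divergence for the distance \eqref{eq:dist} would still leave open whether the manifold can be recovered from its truncations in some other way. In this article we answer both questions in the negative for the Dirac operator, on the following classical manifolds.

\begin{definition}\label{def:adm}
Let $X$ be a symmetric space of non-compact type and $G_0$ the identity component of its isometry group. Let $\Gamma_0\subset G_0$ be a torsion-free irreducible cocompact lattice. We call $M=\Gamma_0\backslash X$ \emph{admissible} if, for at least one irreducible factor of $X$, the highest restricted root has multiplicity one.
\end{definition}

By \cite[Chapter X, Table VI]{Hel78}, the multiplicity condition holds for every non-compact simple Lie algebra except the complex ones and
\begin{equation}\label{eq:exceptions}
\mathfrak{so}(n,1)\ (n\geq3),\qquad \mathfrak{su}^*(2n),\qquad \mathfrak{sp}(p,q),\qquad \mathfrak f_{4(-20)},\qquad \mathfrak e_{6(-26)}.
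\end{equation}
Thus every closed oriented hyperbolic surface is admissible. So are the quotients as above of all Hermitian symmetric spaces and of $\SL_n(\R)/\mathrm{SO}(n)$. No arithmeticity and no simplicity of the spectrum is assumed.

\bigskip

We now describe the results and the method. Let $J$ be the charge conjugation and $\mathcal C$ the algebra of parallel endomorphisms of the spinor bundle. On any spin manifold, $T=P_\Lambda fP_\Lambda$ commutes with $\mathcal C$ and satisfies $JT^*J^{-1}=T$. On a torus there are many further constraints, which give $T$ its Toeplitz form. On an admissible manifold there are none: for every $\Lambda$,
\[
\trunc{M}=\big\{T\in\mathcal B(P_\Lambda\Hs):[T,\mathcal C]=0,\ JT^*J^{-1}=T\big\}
\]
(Theorem \ref{thm:system}). In particular $D_\Lambda^2$ is the compression of a function. Hence $d_\Lambda$ takes the value $\infty$ for large $\Lambda$, and the truncations do not converge (Theorem \ref{thm:diverge}).

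Our main result is Theorem \ref{thm:same}. \emph{There are non-isometric closed hyperbolic spin surfaces, and in each dimension $d\geq4$ closed spin manifolds with non-isomorphic fundamental groups, for which a single unitary identifies the truncations at all cutoffs}, together with their real structures and gradings. Consequently no construction which uses only the truncations can converge to $M$, or to $\mathcal S(\mathrm C(M))$, for all $M$ (Corollary \ref{cor:nogo}).

A linear constraint on $\trunc M$ is the same as a linear relation among the pointwise inner products of eigenspinors. The components of eigenspinors are automorphic forms on a homogeneous space $\Gamma\backslash G$, so we have to exclude relations $\sum_i u_i\bar v_i=0$ among such forms. For holomorphic functions this is the classical polarization principle. In general we use the raising and lowering operators $E,F$ of the highest root. With $a_s=\exp s(E+F)$ and $t=\tanh s$, a relation among forms of weights $m_i\geq0$ continues analytically to
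\[
\sum_i(\cosh s)^{m_i}\,(e^{-tF}u_i)(ya_s)\,\overline{(e^{tF}v_i)(y)}=0 .
\]
The multiplicity condition produces a cancellation in the Casimir operator, which makes $e^{\pm tF}u$ converge in $\LL^2$ as $t\to1$ when $u$ has positive weight (Lemma \ref{lem:growth}). By mixing, the points $y$ and $ya_s$ become independent as $s\to\infty$. The part of highest weight in the relation must then be trivial (Proposition \ref{prop:quadratic}).

In weight zero the same continuation obeys a central limit theorem. This shows that the non-constant Laplace eigenfunctions of every admissible manifold are algebraically independent (Theorem \ref{thm:algebraic}). That is the property of eigenfunctions obtained for generic metrics in \cite{FHL26}.

Analytic continuation was introduced into the study of products of automorphic forms by Sarnak \cite{Sar94} and developed by Bernstein and Reznikov \cite{BR99}, who used it for upper bounds. Boundary growth of spherical vectors is studied in \cite{BR99,KO08}, and the sequences $F^ku$ are related to Vogan's pencils of $K$-types \cite{Vog81}. Our proof of the central limit theorem borrows Makarov's use of Hardy's identity for Bloch functions \cite{Mak85}. The pairs of manifolds are built by Sunada's method \cite{Sun85} from quaternion algebras, which Vign\'eras \cite{Vig80b} first used to construct isospectral manifolds.

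The final section treats the C*-envelope, the propagation number and the dual operator system for surfaces.

\section{Preliminaries}

Throughout, $M=\Gamma_0\backslash X$ is admissible unless stated otherwise. Inner products are antilinear in the first variable.

\subsection{Automorphic forms}

Let $\g=\kk\oplus\p$ be the Cartan decomposition of the Lie algebra of $G_0$, with involution $\theta$. The Riemannian metric on $\p$ extends to an invariant symmetric bilinear form $b$ on $\g_\C$ which is negative definite on $\kk$. We give $\g_\C$ the inner product $-b(\theta\bar Z,Z')$.

Let $G$ be a connected finite cover of $G_0$ and $\Gamma\subset G$ an irreducible cocompact lattice. Put $Y:=\Gamma\backslash G$, with its invariant probability measure. The group acts on $\LL^2(Y)$ by $\pi(g)u(y)=u(yg)$. An element $Z\in\g_\C$ acts on $\mathrm C^\infty(Y)$ as a derivation, with formal adjoint $-\bar Z$. Hence
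\begin{equation}\label{eq:comm}
\|\bar Zw\|^2-\|Zw\|^2=\langle w,[\bar Z,Z]w\rangle .
\end{equation}
Let $\Delta_\kk$ and $\Delta_\p$ be minus the sums of squares of orthonormal bases of $\kk$ and $\p$. Then $\langle w,\Delta_\kk w\rangle=\sum_a\|Z_aw\|^2$ for any orthonormal basis $(Z_a)$ of $\kk_\C$, and likewise for $\p$. The two operators commute, their sum is elliptic, and the Casimir operator $\Omega:=\Delta_\kk-\Delta_\p$ commutes with $\g$.

We write $\A$ for the linear span of the joint eigenfunctions of $\Delta_\kk$ and $\Delta_\p$, and call its elements \emph{automorphic forms}. Equivalently, $\A$ is spanned by the smooth $\kk$-finite eigenfunctions of $\Omega$. It is dense in $\LL^2(Y)$, it is stable under $\g_\C$ and complex conjugation, and it consists of real-analytic functions by elliptic regularity.

Irreducibility of $\Gamma$ is used through the Howe--Moore theorem (\cite{HM79}, \cite[Section 2.2]{Zim84}): for all $u,v\in\LL^2(Y)$,
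\begin{equation}\label{eq:mixing}
\int_Y(\pi(g)u)\,v\longrightarrow\int_Yu\int_Yv\qquad\text{as }g\to\infty\text{ in }G.
\end{equation}

\subsection{Raising and lowering operators}

Let $\beta$ be a highest restricted root of multiplicity one, as in Definition \ref{def:adm}. Choose $e$ in its root space such that $e$, $f:=-\theta e$ and $h:=[e,f]\in\p$ form a standard $\mathfrak{sl}_2$-triple. Set
\[
E:=\tfrac12\big(h+i(e+f)\big),\qquad F:=\bar E,\qquad H:=-i(e-f),\qquad a_s:=\exp(sh).
\]
Then $E,F\in\p_\C$, $H\in i\kk$, and
\[
[H,E]=2E,\qquad[H,F]=-2F,\qquad[E,F]=H,\qquad E+F=h.
\]
Multiplying $b$ by a positive constant does not change $\A$. Here and in Section \ref{sec:products} we may therefore assume $b(E,F)=1$. Then $E$, $F$ and $H/\sqrt2$ are unit vectors.

Since $\beta$ is a longest root of its simple factor, the eigenvalues of $\ad h$ lie in $\{0,\pm1,\pm2\}$, and the eigenspaces for $\pm2$ are the one-dimensional root spaces of $\pm\beta$. The element $H$ is conjugate to $h$ in $\g_\C$. So the eigenspaces of $\ad H$ give orthogonal decompositions
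\begin{equation}\label{eq:grading}
\kk_\C=\kk_{-1}\oplus(\C H\oplus\m)\oplus\kk_1,\qquad
\p_\C=\C F\oplus\p_{-1}\oplus\p_0\oplus\p_1\oplus\C E,
\end{equation}
where $\m$ is the orthogonal complement of $H$ in $\kk_0$. The vanishing of $\kk_{\pm2}$ is where admissibility enters.

For $Z\in\kk_0$ we have $[Z,F]=b([Z,F],E)F=-b(Z,H)F$, so $F$ commutes with $\m$. By the grading, $F$ also commutes with $\kk_{-1}$ and $\p_{-1}$, and $\kk_{-1}$ is abelian. By $\mathfrak{sl}_2$-theory, $\ad E$ maps $\p_{-1}$ bijectively onto $\kk_1$. Since $b([A,B],E)=b(A,[B,E])$, the bracket
\begin{equation}\label{eq:pairing}
\kk_{-1}\times\p_{-1}\longrightarrow\C F
\end{equation}
is a perfect pairing. We fix orthonormal bases $A_1,\dots,A_\nu$ of $\kk_{-1}$ and $B_1,\dots,B_\nu$ of $\p_{-1}$. Their conjugates are orthonormal bases of $\kk_1$ and $\p_1$. For a product of hyperbolic planes, $\nu=0$.

The space $\A$ is the orthogonal sum of the \emph{weight spaces} $\A_m:=\{u\in\A:Hu=mu\}$, $m\in\R$. The operators $E$ and $F$ change the weight by $2$ and $-2$, and conjugation changes its sign. For $u\in\A_0$, equation \eqref{eq:comm} gives $\|Eu\|=\|Fu\|$. If these norms vanish, then $u$ is fixed by all $a_s$, hence constant by \eqref{eq:mixing}. Thus
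\begin{equation}\label{eq:kernel}
\ker E|_{\A_0}=\ker F|_{\A_0}=\C1 .
\end{equation}

\subsection{Spinors}\label{sec:spinors}

The bundle $\Gamma_0\backslash G_0\to M$ is a reduction of the oriented orthonormal frame bundle, and $\p$ spans the horizontal spaces of the Levi-Civita connection. A spin structure on $M$ restricts to a double cover of $\Gamma_0\backslash G_0$. Let $Y$ be a connected component of this cover. It is of the form $\Gamma\backslash G$ considered above, and it is a principal bundle over $M$ for a compact group $K\subset\mathrm{Spin}(\p)$ with Lie algebra $\kk$.

Let $V$ be the spinor module and $(X_\mu)$ an orthonormal basis of $\p$. Up to a constant factor in the inner product, we have
\begin{equation}\label{eq:dirac}
\Hs=(\LL^2(Y)\otimes V)^K,\qquad D=-i\sum_\mu X_\mu\otimes\gamma^\mu,\qquad D^2=\Delta_\p\otimes1+\tfrac14\mathrm{scal}.
\end{equation}
The last identity is the Lichnerowicz formula, and the scalar curvature is constant.

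The charge conjugation is $J(u\otimes v)=\bar u\otimes jv$, where $j$ is a $\mathrm{Spin}(\p)$-invariant antiunitary on $V$ with $j^2=\pm1$. Since $\p$ generates $\g$, parallel sections of an associated bundle are constant functions on $Y$. Therefore $\mathcal C=1\otimes\End_K(V)$. Both $J$ and $\mathcal C$ commute with $D^2$, hence with $P_\Lambda$.

\section{Products of Automorphic Forms}\label{sec:products}

In this section we show that automorphic forms satisfy no quadratic relation of total weight zero, and that forms of weight zero satisfy no polynomial relation at all.

\subsection{A growth estimate}

The exact power of $k$ in the next lemma is essential.

\begin{lemma}\label{lem:growth}
For every $u\in\A_m$ there is a constant $C$ such that
\[
\|F^ku\|\leq C\,k!\,k^{-(m+1)/2}\qquad\text{for all }k\geq1.
\]
\end{lemma}

\begin{proof}
We may assume that $u$ is an eigenfunction of $\Omega$. Put $w:=F^ku$, which has weight $\mu:=m-2k$. All constants may depend on $u$, but not on $k$.

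Let $Z\in\m\cap\kk$. Then $u$ is a finite sum of eigenvectors of the skew-symmetric operator $Z$, and $F$ preserves the eigenspaces of $Z$. Hence $\|Zw\|\leq C\|w\|$. By linearity such a bound holds for every $Z\in\m$. For $Z$ in $\kk_{-1}$ or $\p_{-1}$ we have $b(H,[\bar Z,Z])=b(\bar Z,Z)$. Thus $[\bar A_j,A_j]\in-\frac12H+\m$ and $[\bar B_j,B_j]\in\frac12H+\m$, and \eqref{eq:comm} gives
\begin{align}
\|\bar A_jw\|^2&=\|A_jw\|^2+(k+O(1))\|w\|^2,\label{eq:A}\\
\|B_jw\|^2&=\|\bar B_jw\|^2+(k+O(1))\|w\|^2.\label{eq:B}
\end{align}
It also gives $\|Ew\|^2=\|Fw\|^2+\mu\|w\|^2$. In $\langle w,\Delta_\p w\rangle$ we keep only the terms belonging to $E$, $F$ and the $B_j$. Since $\Delta_\p=\Delta_\kk-\Omega$, we obtain
\begin{equation}\label{eq:casimir}
2\|Fw\|^2+\sum_j\|B_jw\|^2\leq\langle w,\Delta_\kk w\rangle+(C-\mu)\|w\|^2 .
\end{equation}

\emph{Step 1: the case where $A_ju=0$ for all $j$.} Then $A_jw=0$ as well. By \eqref{eq:grading} and \eqref{eq:A},
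\[
\langle w,\Delta_\kk w\rangle=\big(\tfrac12\mu^2+\nu k+O(1)\big)\|w\|^2 .
\]
By \eqref{eq:B}, $\sum_j\|B_jw\|^2\geq(\nu k-C)\|w\|^2$. The two terms $\nu k$ cancel in \eqref{eq:casimir}, and we are left with
\[
\|Fw\|^2\leq\big(\tfrac14(\mu-1)^2+C\big)\|w\|^2=\Big(\big(k+\tfrac{1-m}2\big)^2+C\Big)\|w\|^2 .
\]
For large $k$ this says that
\[
\frac{\|F^{k+1}u\|}{(k+1)!}\leq\Big(1-\frac{m+1}{2k}+\frac C{k^2}\Big)\frac{\|F^ku\|}{k!},
\]
and the estimate follows by taking the product. If $\nu=0$, the proof is complete.

\emph{Step 2: for arbitrary $u$ and large $k$ we have}
\begin{equation}\label{eq:creation}
\|B_jF^ku\|\leq C\sqrt k\,\|F^ku\| .
\end{equation}
Replacing $u$ by some $F^{k_0}u$, we may assume $m\leq0$. By \eqref{eq:casimir} it suffices to prove
\begin{equation}\label{eq:two}
\langle w,\Delta_\kk w\rangle\leq(2k^2+Ck)\|w\|^2\qquad\text{and}\qquad\|Fw\|^2\geq k^2\|w\|^2 .
\end{equation}

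Choose a Cartan subalgebra of $\kk_\C$ containing $H$, and positive roots which are non-negative on $H$. The element $F^k$ of the enveloping algebra commutes with $\kk_{-1}$ and $\m$. It is therefore a lowest weight vector for the adjoint action of $\kk$, and its weight has length $\sqrt2k$. All weights of the irreducible module it generates have at most this length. The vector $w$ lies in a quotient of the tensor product of this module with the finite-dimensional $\kk$-module generated by $u$. The weights of that quotient have length at most $\sqrt2k+C$. On an irreducible module of highest weight $\lambda$, the operator $\Delta_\kk$ acts by $(\lambda,\lambda+2\rho_\kk)$. This proves the first inequality in \eqref{eq:two}.

For the second, let $R:=-EF$, a non-negative symmetric operator on $\A$. From $RF=FR-HF$ we get, on $\A_m$,
\[
RF^k=F^k(R+c_k),\qquad c_k:=k(k+1-m)\geq k^2 .
\]
By induction, $(-E)^kF^k=\prod_{j=0}^{k-1}(R+c_j)$ on $\A_m$. Hence
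\[
\|F^{k+1}u\|^2-c_k\|F^ku\|^2=\Big\langle u,R\prod_{j=0}^{k-1}(R+c_j)u\Big\rangle\geq0,
\]
because all $c_j$ and all $\langle u,R^iu\rangle$ are non-negative.

\emph{Step 3: the general case.} Say that $u$ has depth at most $\ell$ if every product of $\ell+1$ of the commuting operators $A_j$ annihilates it. The depth is finite, since $u$ is $\kk$-finite and the $A_j$ lower the weight. We use induction on $\ell$, for all weights at once. Step 1 is the case $\ell=0$.

By \eqref{eq:pairing} there are $B_j'\in\p_{-1}$ with $[A_i,B_j']=\delta_{ij}F$. The operator $\mathcal N:=\sum_jB_j'A_j$ satisfies $[A_i,\mathcal N]=FA_i$. Let $u$ have depth at most $\ell$, where $\ell\geq1$. For every product $A$ of $\ell$ of the $A_j$ we get $A\mathcal Nu=\mathcal NAu+\ell FAu=\ell AFu$. So $u':=\ell Fu-\mathcal Nu\in\A_{m-2}$ has depth at most $\ell-1$, and so do the $A_ju\in\A_{m-1}$. All these forms are eigenfunctions of $\Omega$. Applying \eqref{eq:creation} to $A_ju$ and using the induction hypothesis, we find for large $k$
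\[
\ell\|F^{k+1}u\|\leq\|F^ku'\|+\sum_j\|B_j'F^kA_ju\|\leq C\,k!\,\big(k^{-(m-1)/2}+k^{1/2}k^{-m/2}\big).
\]
The right-hand side is $O\big((k+1)!\,(k+1)^{-(m+1)/2}\big)$.
\end{proof}

\subsection{Analytic continuation}

By Lemma \ref{lem:growth} and conjugation, for $u\in\A$ and $|z|<1$ the series
\[
e^{zF}u:=\sum_{k\geq0}\frac{z^k}{k!}F^ku,\qquad e^{zE}u:=\sum_{k\geq0}\frac{z^k}{k!}E^ku
\]
converge absolutely in $\LL^2(Y)$. In particular, at almost every $y\in Y$ they define holomorphic functions on the unit disc. Since $E$ is a derivation, for any polynomial $Q$ the Taylor coefficients of $Q(e^{zE}u_1,\dots,e^{zE}u_r)$ are $E^kQ(u_1,\dots,u_r)/k!$. Hence
\begin{equation}\label{eq:persist}
Q(u_1,\dots,u_r)=0\quad\Longrightarrow\quad Q(e^{zE}u_1,\dots,e^{zE}u_r)=0\ \text{ almost everywhere.}
\end{equation}
In the rest of this section, $t$ always stands for $\tanh s$.

\begin{lemma}\label{lem:continuation}
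Let $u\in\A_m$.
\begin{enumerate}
\item If $m>0$, then $z\mapsto e^{zF}u$ extends to a continuous map from the closed unit disc to $\LL^2(Y)$, given by the same series.
\item If $m=0$, then $\|e^{tF}u\|^2\leq C(1+|s|)$.
\item For every $m$ and all $s\in\R$, we have $e^{tE}u=(\cosh s)^m\,\pi(a_s)\,e^{-tF}u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $F^ku/k!$ have different weights, so they are orthogonal. Their squared norms are $O(k^{-m-1})$. This gives (1). It also gives (2), because $\sum_{k\geq1}t^{2k}/k=2\log\cosh s$.

For (3), consider the matrix identity
\[
\begin{pmatrix}1&t\\0&1\end{pmatrix}=
\begin{pmatrix}\cosh s&\sinh s\\\sinh s&\cosh s\end{pmatrix}
\begin{pmatrix}1&0\\-t&1\end{pmatrix}
\begin{pmatrix}\cosh s&0\\0&1/\cosh s\end{pmatrix}.
\]
The standard representation of $\mathfrak{sl}_2$ is faithful. By the Baker--Campbell--Hausdorff formula, it follows that
\[
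e^{tE}=e^{s(E+F)}\,e^{-tF}\,e^{(\log\cosh s)H}
\]
as formal power series in $s$ with coefficients in the enveloping algebra. Thus, for $v\in\A$, the two functions
\[
s\mapsto\langle v,e^{tE}u\rangle,\qquad s\mapsto(\cosh s)^m\langle\pi(a_{-s})v,e^{-tF}u\rangle
\]
have the same Taylor series at $0$. As $v$ is real-analytic and $Y$ is compact, $s\mapsto\pi(a_{-s})v$ is a real-analytic map to $\LL^2(Y)$. So both functions are real-analytic on $\R$, and they coincide. Now (3) follows from the density of $\A$.
\end{proof}

\subsection{Quadratic relations}

Let $\mult:\A\otimes\A\to\mathrm C^\infty(Y)$ be pointwise multiplication. A tensor is \emph{symmetric} if it is fixed by the flip.

\begin{proposition}\label{prop:quadratic}
Let $\Theta\in\bigoplus_m\A_m\otimes\A_{-m}$ be symmetric. If $\mult\Theta=0$, then $\Theta=0$.
\end{proposition}

\begin{proof}
Write $\Theta=\sum_m\Theta_m$ with $\Theta_m\in\A_m\otimes\A_{-m}$. Then $\Theta_{-m}$ is the flip of $\Theta_m$. We first show that $\Theta=\Theta_0$. Suppose not, and let $n>0$ be maximal with $\Theta_n\neq0$. Write
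\[
\Theta_0+2\sum_{m>0}\Theta_m=\sum_iu_i\otimes\bar v_i,\qquad u_i,v_i\in\A_{m_i},\quad0\leq m_i\leq n .
\]
Then $\sum_iu_i\bar v_i=0$. By \eqref{eq:persist} and Lemma \ref{lem:continuation}(3),
\[
\sum_i(\cosh s)^{m_i-n}\,\big(\pi(a_s)e^{-tF}u_i\big)\,\overline{e^{tF}v_i}=0 .
\]
Let $s\to\infty$. By parts (1) and (2) of Lemma \ref{lem:continuation} and the Cauchy--Schwarz inequality, the terms with $m_i<n$ tend to zero in $\LL^1(Y)$. For $m_i=n$, the limits $U_i:=e^{-F}u_i$ and $V_i:=e^Fv_i$ exist in $\LL^2(Y)$. Therefore
\[
\sum_{m_i=n}(\pi(a_s)U_i)\,\overline{V_i}\longrightarrow0\quad\text{in }\LL^1(Y).
\]
Take $u,v\in\A_n$, multiply by the uniformly bounded function $(\pi(a_s)\bar u)\,v$, and integrate. By \eqref{eq:mixing},
\[
0=\lim_{s\to\infty}\sum_{m_i=n}\int_Y\big(\pi(a_s)(\bar uU_i)\big)\,\overline{V_i}\,v=\sum_{m_i=n}\langle u,U_i\rangle\langle V_i,v\rangle .
\]
The components of weight $n$ of $U_i$ and $V_i$ are $u_i$ and $v_i$. So $\sum_{m_i=n}\langle u,u_i\rangle\langle v_i,v\rangle=0$ for all $u,v\in\A_n$. This means that $\Theta_n=0$, a contradiction.

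Now let $\g_\C$ act on $\A\otimes\A$ by the Leibniz rule. This action commutes with the flip and with $\mult$. Hence $EF\Theta$ also satisfies the hypotheses, and by the first part its component in $\A_2\otimes\A_{-2}$ vanishes. Since $\Theta\in\A_0\otimes\A_0$, that component is $(E\otimes F)\Theta$. By \eqref{eq:kernel} and symmetry, $\Theta=1\otimes u+u\otimes1$ for some $u\in\A_0$. Then $2u=\mult\Theta=0$.
\end{proof}

\begin{remark}
The restriction to total weight zero is necessary. The holomorphic one-forms on a surface of genus $g\geq4$ satisfy quadratic relations, because $g(g+1)/2>3g-3$.
\end{remark}

\subsection{Relations of higher degree}

This subsection is not needed for the Dirac operator. For $u\in\A_0$ put $q(u):=\|e^{-F}Eu\|^2$, which is finite by Lemma \ref{lem:continuation}(1). We have $q(u)\geq\|Eu\|^2$, so $q(u)>0$ unless $u$ is constant.

\begin{lemma}\label{lem:clt}
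For $u\in\A_0$ we have
\[
\lim_{s\to\infty}\int_Y\exp\big(is^{-1/2}\Real e^{tE}u\big)=e^{-q(u)/2}.
\]
\end{lemma}

\begin{proof}
Put $\xi_s:=e^{tE}u$, $\eta_s:=e^{-tF}u$ and $\Phi_s:=e^{-tF}Eu$. By Lemma \ref{lem:continuation}(3),
\[
\xi_s=\pi(a_s)\eta_s,\qquad\partial_s\xi_s=(\cosh s)^{-2}e^{tE}Eu=\pi(a_s)\Phi_s .
\]
By Lemma \ref{lem:continuation}(1), $\Phi_s$ is bounded in $\LL^2$ for $s\in\R$ and tends to $e^{-F}Eu$ as $s\to\infty$. So $s\mapsto\xi_s$ is a Lipschitz map to $\LL^2(Y)$. The same holds for $\eta_s=\overline{e^{-tE}\bar u}$. Since $\pi(a_1)\eta_{s+1}=\pi(a_{-s})\xi_{s+1}$, we get
\[
\|\pi(a_1)\eta_s-\eta_s\|\leq\|\eta_{s+1}-\eta_s\|+\|\xi_{s+1}-\xi_s\|\leq C .
\]
For $0<\varepsilon\leq1$, the function $g_{\varepsilon,s}:=\exp(i\varepsilon\Real\eta_s)$ therefore has modulus one and satisfies $\|\pi(a_1)g_{\varepsilon,s}-g_{\varepsilon,s}\|\leq C\varepsilon$. It follows that for every $\varphi\in\LL^1(Y)$,
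\begin{equation}\label{eq:decorrelate}
\sup_s\Big|\int_Yg_{\varepsilon,s}\varphi-\int_Yg_{\varepsilon,s}\int_Y\varphi\Big|\longrightarrow0\qquad\text{as }\varepsilon\to0 .
\end{equation}
Indeed, this is clear for constants and for $\varphi=\pi(a_1)\chi-\chi$ with $\chi\in\LL^2(Y)$. These functions span a dense subspace, because $\pi(a_1)$ fixes only the constants.

For $|z|<1$ consider $\int_Y\exp(i\varepsilon\Real e^{zE}u)$. This depends only on $|z|$, since $\pi(\exp i\vartheta H)$ maps $e^{zE}u$ to $e^{z'E}u$ with $z'=e^{2i\vartheta}z$. Its value at $z=t$ is $I_\varepsilon(s):=\int_Yg_{\varepsilon,s}$. We apply the Laplacian in $z$ under the integral, which is allowed by the absolute convergence of the series in $\LL^2$. For holomorphic $\xi$ one has $\Delta e^{i\varepsilon\Real\xi}=-\varepsilon^2|\xi'|^2e^{i\varepsilon\Real\xi}$. Moreover $(1-t^2)^2(\partial_t^2+t^{-1}\partial_t)=\partial_s^2+2\coth(2s)\partial_s$. Thus
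\[
I_\varepsilon''+2\coth(2s)I_\varepsilon'=-\varepsilon^2\int_Yg_{\varepsilon,s}|\Phi_s|^2=-\varepsilon^2\big(q(u)I_\varepsilon+o(1)\big).
\]
Here $o(1)$ denotes a bounded function of $(\varepsilon,s)$ which tends to zero as $\varepsilon\to0$ and $s\to\infty$ jointly. The last equality uses \eqref{eq:decorrelate} and the convergence of $|\Phi_s|^2$ in $\LL^1$. Integrating once gives
\[
I_\varepsilon'(s)=-\varepsilon^2\int_0^s\frac{\sinh2\sigma}{\sinh2s}\big(q(u)I_\varepsilon(\sigma)+o(1)\big)\,d\sigma .
\]
The kernel is at most $e^{-2(s-\sigma)}$ and has integral $\frac12\tanh s$. So $|I_\varepsilon'|\leq C\varepsilon^2$, and we may replace $I_\varepsilon(\sigma)$ by $I_\varepsilon(s)$ to get $I_\varepsilon'=-\frac12\varepsilon^2(q(u)I_\varepsilon+o(1))$. Since $I_\varepsilon(0)\to1$, solving this equation on $[0,\varepsilon^{-2}]$ yields $I_\varepsilon(\varepsilon^{-2})\to e^{-q(u)/2}$.
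\end{proof}

\begin{theorem}\label{thm:algebraic}
Let $M$ be admissible and let $u_1,\dots,u_r$ be linearly independent eigenfunctions of its Laplacian with non-zero eigenvalues. Then $u_1,\dots,u_r$ are algebraically independent over $\C$.
\end{theorem}

\begin{proof}
The $u_i$ lift to elements of $\A_0$ on $Y=\Gamma_0\backslash G_0$, and no non-trivial linear combination of them is constant. Regard $W_s:=s^{-1/2}(e^{tE}u_1,\dots,e^{tE}u_r)$ as a random vector in $\C^r=\R^{2r}$. By Lemma \ref{lem:clt}, its characteristic function tends to $\zeta\mapsto\exp(-\frac12q(\sum_i\zeta_iu_i))$, and the quadratic form in the exponent is definite. So $W_s$ converges in distribution to a Gaussian vector $W$ with a positive density on $\C^r$.

Suppose that $Q(u_1,\dots,u_r)=0$, where $Q$ has degree $n$ and leading homogeneous part $Q_n\neq0$. By \eqref{eq:persist} we have $s^{-n/2}Q(s^{1/2}W_s)=0$. In the limit, $Q_n(W)=0$ almost surely. This forces $Q_n=0$, a contradiction.
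\end{proof}

\section{Spectral Truncations of Locally Symmetric Spaces}

\subsection{The operator system}

We use the notation of Section \ref{sec:spinors} and fix $\Lambda\geq0$. Let $\mathcal V\subset\mathrm C^\infty(Y)$ be the span of the components of the spinors in $P_\Lambda\Hs$, with respect to a basis of $V$. This space is finite-dimensional and $K$-invariant. It is stable under conjugation, because $J$ preserves $P_\Lambda\Hs$. By \eqref{eq:dirac}, it is spanned by eigenfunctions of $\Delta_\p+\frac14\mathrm{scal}$ with eigenvalues in $[0,\Lambda^2]$. Hence
\[
\mathcal V\subset\A,\qquad P_\Lambda\Hs=(\mathcal V\otimes V)^K .
\]
Let $\Pi$ be the orthogonal projection of $\LL^2(Y)$ onto $\mathcal V$. For $S\in\End(\mathcal V)$ define the transpose by $S^{\mathsf t}u:=\overline{S^*\bar u}$. We identify functions on $M$ with $K$-invariant functions on $Y$.

\begin{lemma}\label{lem:onto}
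We have $\Pi\,\mathrm C^\infty(M)\,\Pi=\{S\in\End_K(\mathcal V):S^{\mathsf t}=S\}$.
\end{lemma}

\begin{proof}
The inclusion from left to right is clear. The right-hand side is closed under adjoints, so the trace pairing is non-degenerate on it. It remains to show that an element $S$ of it vanishes if $\Tr(S\,\Pi f\Pi)=0$ for all $f\in\mathrm C^\infty(M)$.

In an orthonormal basis $(u_i)$ of $\mathcal V$ consisting of real functions, $S$ has a symmetric matrix $(s_{ij})$. Its integral kernel $\Theta:=\sum s_{ij}u_i\otimes u_j$ is symmetric and $K$-invariant, and
\[
\Tr(S\,\Pi f\Pi)=\int_Yf\,\mult\Theta .
\]
The function $\mult\Theta$ is $K$-invariant, so we may take for $f$ its conjugate. Thus $\mult\Theta=0$. Since $H$ annihilates $\Theta$, Proposition \ref{prop:quadratic} applies and gives $\Theta=0$.
\end{proof}

\begin{theorem}\label{thm:system}
Let $M$ be an admissible spin manifold, with any spin structure. Then for all $\Lambda\geq0$,
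\[
\trunc M=\big\{T\in\mathcal B(P_\Lambda\Hs):[T,\mathcal C]=0,\ JT^*J^{-1}=T\big\}.
\]
\end{theorem}

\begin{proof}
For $S\in\End_K(\mathcal V)$, let $\widehat S$ be the restriction of $S\otimes1$ to $(\mathcal V\otimes V)^K$. Then
\[
P_\Lambda fP_\Lambda=\widehat{\Pi f\Pi},\qquad[\widehat S,\mathcal C]=0,\qquad J\widehat S^*J^{-1}=\widehat{S^{\mathsf t}} .
\]
This proves the inclusion from left to right.

For the converse, write $V=\bigoplus_\tau V_\tau\otimes\C^{n_\tau}$ with inequivalent irreducible $K$-modules $V_\tau$. Then
\[
P_\Lambda\Hs=\bigoplus_\tau\operatorname{Hom}_K(V_\tau^*,\mathcal V)\otimes\C^{n_\tau},
\]
and $\mathcal C$ acts as $\bigoplus_\tau1\otimes M_{n_\tau}(\C)$. By Schur's lemma, every $T$ commuting with $\mathcal C$ equals $\widehat S$ for some $S\in\End_K(\mathcal V)$. If also $JT^*J^{-1}=T$, we may replace $S$ by $\frac12(S+S^{\mathsf t})$. By Lemma \ref{lem:onto}, $S$ is then of the form $\Pi f\Pi$.
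\end{proof}

\subsection{Divergence}

By Theorem \ref{thm:system}, $D_\Lambda^2$ belongs to $\trunc M$, and all its multiples are allowed in \eqref{eq:dist}. So the vector states of two eigenspinors in $P_\Lambda\Hs$ with different values of $|\lambda|$ are at infinite distance. The divergence passes to products and finite quotients.

\begin{theorem}\label{thm:diverge}
Let $N$ be a closed Riemannian spin manifold with a finite Riemannian cover $M\times M'$, where $M$ is admissible and $M'$ is any closed connected Riemannian manifold or a point. Then $d_\Lambda$ takes the value $\infty$ on $\mathcal S(\trunc N)$ for all large $\Lambda$. In particular, the spectral truncations of $N$ do not converge along any sequence $\Lambda\to\infty$.
\end{theorem}

\begin{proof}
Pull the spin structure back to $M\times M'$. By the K\"unneth formula for $H^1(\,\cdot\,;\Z/2)$, it is a product of spin structures. The spinor bundle is the exterior tensor product of those of the factors, doubled if both have odd dimension. The square of its Dirac operator is $D_M^2+D_{M'}^2$, and $D_M^2$ commutes with the Dirac operator. Let $\iota$ be the pull-back of spinors from $N$, normalized to be an isometry. It intertwines the Dirac operators, so it maps $P_\Lambda\Hs$ into the spectral subspace where $D_M^2\leq\Lambda^2$.

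By Theorem \ref{thm:system}, there is $f\in\mathrm C^\infty(M)$ whose compression to this subspace is $D_M^2$. The operator $\iota^*f\iota$ is multiplication by the average of $f$ over the fibres of the covering. Hence
\[
T_\Lambda:=P_\Lambda\iota^*D_M^2\iota P_\Lambda=P_\Lambda\iota^*f\iota P_\Lambda\in\trunc N .
\]
This self-adjoint operator commutes with $D_\Lambda$. If it were scalar for arbitrarily large $\Lambda$, there would be a constant $c$ with $\langle\iota\psi,D_M^2\iota\psi\rangle=c\|\psi\|^2$ for all finite sums of eigenspinors, and hence for all smooth $\psi$. This fails for spinors with small support which oscillate rapidly in a direction tangent to $M$.

So for large $\Lambda$ there are two states which differ on $T_\Lambda$, and their distance is infinite. Since $\mathcal S(\mathrm C(N))$ is bounded, the Gromov--Hausdorff distance is infinite as well.
\end{proof}

\begin{remark}
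Every lattice in $G_0$ is, up to finite index, a product of irreducible ones \cite[Theorem 5.22]{Rag72}. The theorem therefore covers every closed locally symmetric spin manifold of non-compact type which has a local factor satisfying the multiplicity condition. Our method does not apply when all factors are complex or in the list \eqref{eq:exceptions}. In particular, we do not decide convergence for real hyperbolic manifolds of dimension at least three.
\end{remark}

\subsection{Different manifolds with the same truncations}

\begin{definition}
Two closed spin manifolds $M_+$ and $M_-$ \emph{have the same truncations} if there is a unitary $U:\Hs_+\to\Hs_-$ which intertwines the Dirac operators, the charge conjugations and, in even dimension, the gradings, and which satisfies
\[
U\,\trunc{M_+}\,U^*=\trunc{M_-}\qquad\text{for all }\Lambda\geq0 .
\]
\end{definition}

Fix $r\in\{1,2\}$ and put $G=\SL_2(\R)^r$. Let $\mathsf B$ be a quaternion division algebra over a real quadratic field which splits at exactly $r$ real places, so that $\mathsf B\subset M_2(\R)^r$. Let $\mathcal O$ be a maximal order in $\mathsf B$. Choose a prime $p\equiv1\bmod4$ which splits in the field and over which $\mathsf B$ is unramified. Then $\mathcal O\otimes_\Z\Z_p\cong M_2(\Z_p)^2$. The group $\mathcal O^1$ of elements of reduced norm one is an irreducible cocompact lattice in $G$, and by strong approximation it is dense in $\SL_2(\Z_p)^2$ \cite[Chapters III and IV]{Vig80a}.

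The map $x\mapsto e^{px}$ is a homeomorphism from $\mathfrak s:=\mathfrak{sl}_2(\Z_p)$ onto the kernel of $\SL_2(\Z_p)\to\SL_2(\mathbb F_p)$, and $e^{px}\equiv1+px\bmod p^2$. Set
\[
\Sigma_\pm:=\{(e^{px},e^{py}):x,y\in\mathfrak s,\ y\equiv\pm x\bmod p\},\qquad\Gamma_\pm:=\mathcal O^1\cap\Sigma_\pm .
\]
The $\Sigma_\pm$ are torsion-free open subgroups of $\SL_2(\Z_p)^2$ on which squaring is bijective. So the $\Gamma_\pm$ embed in $\mathrm{PSL}_2(\R)^r$ as torsion-free irreducible cocompact lattices, and
\[
M_\pm:=\Gamma_\pm\backslash(\mathbb H^2)^r
\]
are admissible manifolds of dimension $2r$.

\begin{lemma}\label{lem:sunada}
There is a $G$-equivariant unitary $U_0:\LL^2(\Gamma_+\backslash G)\to\LL^2(\Gamma_-\backslash G)$ which commutes with complex conjugation.
\end{lemma}

\begin{proof}
The group $\mathcal O^1$ surjects onto $L:=\SL_2(\Z/p^2)^2$, and $\Gamma_\pm$ is the preimage of
\[
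L_\pm:=\{(1+px,1\pm px):x\in\mathfrak{sl}_2(\mathbb F_p)\}.
\]
A non-zero $x\in\mathfrak{sl}_2(\mathbb F_p)$ is conjugate under $\mathrm{GL}_2(\mathbb F_p)$ to its companion matrix, which has zero diagonal. Conjugation by $\operatorname{diag}(\sqrt{-1},-\sqrt{-1})\in\SL_2(\mathbb F_p)$ changes the sign of that matrix. As $\SL_2$ is normal in $\mathrm{GL}_2$, the elements $x$ and $-x$ are conjugate under $\SL_2(\mathbb F_p)$.

Hence $L_+$ and $L_-$ meet each conjugacy class of $L$ in the same number of elements. The real permutation representations of $\mathcal O^1$ on $\Gamma_\pm\backslash\mathcal O^1$ thus have the same character and are orthogonally equivalent. Inducing this equivalence to $G$ and complexifying gives $U_0$.
\end{proof}

\begin{lemma}\label{lem:distinct}
If $r=1$, then $M_+$ and $M_-$ are not isometric. If $r=2$, then $\Gamma_+$ and $\Gamma_-$ are not isomorphic.
\end{lemma}

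\begin{proof}
Otherwise some continuous automorphism of $\mathrm{PSL}_2(\R)^r$ maps $\Gamma_+$ onto $\Gamma_-$. For $r=1$ this follows by lifting the isometry. For $r=2$ it is Mostow's rigidity theorem \cite{Mos73}, by which every isomorphism between irreducible cocompact lattices in $\mathrm{PSL}_2(\R)^2$ extends to such an automorphism. In both cases the automorphism is induced by an algebra automorphism $\alpha$ of $M_2(\R)^r$. Thus $\alpha$ maps $\Gamma_+$ onto $\Gamma_-$ up to signs in each factor, and it maps the set of squares in $\Gamma_+$ onto the set of squares in $\Gamma_-$.

These sets are dense in $\Sigma_+$ and $\Sigma_-$. Hence each spans $\mathsf B\otimes_\Q\Q_p=M_2(\Q_p)^2$ over $\Q_p$, and so spans $\mathsf B$ over $\Q$. It follows that $\alpha$ restricts to a $\Q$-algebra automorphism of $\mathsf B$. Its $\Q_p$-linear extension is an automorphism of $M_2(\Q_p)^2$ which maps $\Sigma_+$ onto $\Sigma_-$.

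The exchange of the two factors preserves $\Sigma_-$. By the Skolem--Noether theorem, we may therefore assume that the automorphism is $(\Ad g_1,\Ad g_2)$ with $g_1,g_2\in\mathrm{GL}_2(\Q_p)$. Both projections of $\Sigma_\pm$ equal $\exp(p\mathfrak s)$, so $\Ad g_1$ and $\Ad g_2$ preserve $\mathfrak s$. Applying the automorphism to $(e^{px},e^{px})$ gives
\[
\Ad g_2\equiv-\Ad g_1\bmod p\qquad\text{on }\mathfrak s .
\]
But $\Ad g_1$ and $\Ad g_2$ have determinant one, and $\mathfrak s$ has rank three. So $1\equiv-1\bmod p$, which is false.
\end{proof}

\begin{theorem}\label{thm:same}
There are non-isometric closed hyperbolic spin surfaces which have the same truncations. In every dimension $d\geq4$ there are closed locally symmetric spin manifolds which have the same truncations and non-isomorphic fundamental groups.
\end{theorem}

\begin{proof}
The isotropy representation of $\mathrm{SO}(2)^r\subset G$ doubles each angle, so it lifts to $\mathrm{Spin}(2r)$. The principal bundles $\Gamma_\pm\backslash G\to M_\pm$ thus define spin structures, with
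\[
\Hs_\pm=\big(\LL^2(\Gamma_\pm\backslash G)\otimes V\big)^{\mathrm{SO}(2)^r}.
\]
The operators $D$ and $J$ and the algebra $\mathcal C$ are given by the formulas of Section \ref{sec:spinors}, and the grading $\gamma$ lies in $\mathcal C$. By Lemma \ref{lem:sunada}, $U_0\otimes1$ restricts to a unitary $U:\Hs_+\to\Hs_-$ which intertwines all of these. By Theorem \ref{thm:system}, it identifies $\trunc{M_+}$ with $\trunc{M_-}$ for every $\Lambda$. Together with Lemma \ref{lem:distinct}, this settles the dimensions $2$ and $4$.

For $d>4$, take $r=2$ and the products $M_\pm\times\mathbb T^{d-4}$. Their Dirac operators are $D_\pm\otimes1+\gamma\otimes D_{\mathbb T}$. The unitary $U\otimes1$ intertwines these, as well as the charge conjugations and gradings. The spectral projection $P_\Lambda$ of the product is dominated by that of the first factor. Since products of functions on the factors span a dense subspace,
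\[
\trunc{M_\pm\times\mathbb T^{d-4}}=P_\Lambda\big(\trunc{M_\pm}\otimes\mathrm C^\infty(\mathbb T^{d-4})\big)P_\Lambda .
\]
So the products have the same truncations. Their fundamental groups are $\Gamma_\pm\times\Z^{d-4}$. The groups $\Gamma_\pm$ have trivial centre, so they are the quotients of these groups by their centres, and Lemma \ref{lem:distinct} applies again.
\end{proof}

\begin{corollary}\label{cor:nogo}
Let $d=2$ or $d\geq4$. Suppose that metric spaces $\mathcal X_\Lambda(N)$, $\Lambda\geq0$, are assigned to each closed connected Riemannian spin manifold $N$ of dimension $d$, and that manifolds with the same truncations receive isometric spaces. Then $\mathcal X_\Lambda(N)$ cannot converge to $N$ in Gromov--Hausdorff distance for all $N$. Nor can it converge to $\mathcal S(\mathrm C(N))$ for all $N$.
\end{corollary}

\begin{proof}
Compact Gromov--Hausdorff limits are unique up to isometry. The two manifolds of Theorem \ref{thm:same} are not isometric. By Lemma \ref{lem:W1}, neither are their spaces of probability measures.
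\end{proof}

\begin{remark}
The corollary covers any choice of a subspace of $\trunc N$, of a seminorm on it and of a class of states, as long as the choice is made from the truncations. It may even use all cutoffs at once. A reconstruction which works in general must therefore use more, for instance the compression maps $\mathrm C^\infty(N)\to\trunc N$.
\end{remark}

\begin{remark}
By Theorem \ref{thm:algebraic}, the truncations of $\sqrt\Delta$ on an admissible manifold consist of all symmetric matrices in a real eigenbasis, exactly as in the generic case of \cite{FHL26}. The restriction of $U_0$ to $\LL^2(M_+)$ therefore also identifies the Laplace truncations of $M_+$ and $M_-$ at every cutoff.
\end{remark}

\section{Structure Analysis for Hyperbolic Surfaces}

Let $M$ be a closed hyperbolic spin surface. Then $\mathcal C$ is spanned by $1$ and the grading $\gamma$. With the usual choice of $J$ we have $J^2=-1$, $JD=DJ$ and $J\gamma=-\gamma J$. Let $\mathcal W\subset P_\Lambda\Hs$ be the subspace where $\gamma=1$, with an orthonormal basis $\psi_1,\dots,\psi_n$. In the basis $\psi_1,\dots,\psi_n,J\psi_1,\dots,J\psi_n$, Theorem \ref{thm:system} reads
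\begin{equation}\label{eq:surface}
\trunc M=\{S\oplus S^{\mathsf t}:S\in M_n(\C)\}.
\end{equation}

\begin{proposition}
The truncations at $\Lambda$ of two closed hyperbolic spin surfaces are unitarily equivalent if and only if their Dirac operators have the same eigenvalues in $[-\Lambda,\Lambda]$, counted with multiplicity.
\end{proposition}

\begin{proof}
The condition is clearly necessary. The antilinear operator $DJ$ preserves $\mathcal W$. On $\mathcal W\cap\ker(D^2-\lambda^2)$ it is zero if $\lambda=0$, and $\lambda$ times an antiunitary with square $-1$ if $\lambda>0$. Such an antiunitary is determined up to unitary equivalence by the dimension. So if the eigenvalues agree, there is a unitary $U:\mathcal W\to\mathcal W'$ which intertwines $DJ$ and $D'J'$. Extend it by $UJ\psi:=J'U\psi$. The extension intertwines $D_\Lambda$, $J$ and $\gamma$, and by Theorem \ref{thm:system} also the operator systems.
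\end{proof}

\subsection{C*-envelope and propagation number}

The propagation number of an operator system is the least $k$ for which the products of $k$ of its elements span its C*-envelope \cite{CvS21}. It is $2$ for tori \cite{LvS24}; the case of $\mathrm{SU}(2)$ is studied in \cite{Ver26}.

\begin{proposition}
If $n\geq2$, the C*-envelope of $\trunc M$ is $M_n(\C)\oplus M_n(\C)$ and the propagation number is $3$.
\end{proposition}

\begin{proof}
Put $T_{ij}:=e_{ij}\oplus e_{ji}$, where the $e_{ij}$ are matrix units. For $j\neq i$ we have $T_{ij}T_{jj}T_{jk}=e_{ik}\oplus0$. Together with \eqref{eq:surface}, this shows that products of three elements span $M_n(\C)\oplus M_n(\C)$. Products of two elements do not, because the two blocks of $SS'\oplus(S'S)^{\mathsf t}$ have equal traces.

The C*-envelope is a quotient of $M_n(\C)\oplus M_n(\C)$ into which $\trunc M$ embeds by a complete order embedding. Neither summand has this property, since transposition is not completely positive.
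\end{proof}

\subsection{Dual}

The positive cones of the dual operator system consist of the completely positive maps $\trunc M\to M_k(\C)$. By Arveson's extension theorem and \eqref{eq:surface}, these are exactly the maps
\[
S\oplus S^{\mathsf t}\longmapsto\phi_1(S)+\phi_2(S^{\mathsf t}),
\]
with $\phi_1,\phi_2:M_n(\C)\to M_k(\C)$ completely positive. So the dual of $\trunc M$ is the dual space of $M_n(\C)$, ordered by the decomposable maps in the sense of St{\o}rmer \cite{Sto82}.

\appendix
\section{Some metric geometry}

The second assertion of Corollary \ref{cor:nogo} needs the fact that a manifold is determined by its space of probability measures, even when the affine structure is forgotten. For results of this type see \cite{GTV20} and, for the quadratic Wasserstein distance, \cite{Len26}. We give a direct proof of the case we use.

\begin{lemma}\label{lem:W1}
A closed connected Riemannian manifold $N$ is determined up to isometry by the metric space $\mathcal S(\mathrm C(N))$ with the Monge--Kantorovich distance $W$.
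\end{lemma}

\begin{proof}
Call $\mu$ a \emph{branch point} if there are $\nu_1,\nu_2,\nu_3\neq\mu$ such that
\[
W(\nu_i,\nu_j)=W(\nu_i,\mu)+W(\mu,\nu_j)\qquad\text{for all }i\neq j.
\]
We show that the Dirac measures, which form an isometric copy of $N$, are exactly the measures that are not branch points.

Suppose that $\delta_x$ is a branch point. Using the product coupling of $\nu_i$ and $\nu_j$, we find $d(y,z)=d(y,x)+d(x,z)$ for all $y$ and $z$ in their respective supports. Choose $y_i\neq x$ in the support of $\nu_i$, and let $v_i$ be the initial unit vector of a shortest geodesic from $x$ to $y_i$. Shortest paths have no corners, so $v_i=-v_j$ for all $i\neq j$. This is impossible for three unit vectors.

Now let the support of $\mu$ contain two points $x_1\neq x_2$. For $i=1,2$, take the distance to a point near $x_i$ and different from it, and subtract its value at $x_i$. This gives a $1$-Lipschitz function $f_i$ with $f_i(x_i)=0$. Choose $\delta\leq d(x_1,x_2)/8$ so small that $f_i$ is smooth with unit gradient on the ball $B(x_i,3\delta)$. Put $m_i:=\mu(B(x_i,\delta))>0$. Let $\mu_i^\pm$ arise from $\mu$ by moving the mass in $B(x_i,\delta)$ along the gradient flow of $f_i$ for time $\pm\delta$. Then $W(\mu,\mu_i^\pm)=\delta m_i$, and testing against $f_1$ gives $W(\mu_1^+,\mu_1^-)\geq2\delta m_1$.

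The function equal to $\pm f_1$ on $B(x_1,2\delta)$ and to $-f_2$ on $B(x_2,2\delta)$ is $1$-Lipschitz, so it has a $1$-Lipschitz extension to $N$. Testing against it gives $W(\mu_1^\pm,\mu_2^+)\geq\delta m_1+\delta m_2$. By the triangle inequality, the measures $\mu_1^+$, $\mu_1^-$ and $\mu_2^+$ show that $\mu$ is a branch point.
\end{proof}

\end{document}
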